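# A short pathwise proof of the multiscale expansion for traveling waves in stochastic neural fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang expanded a neural field front under small additive noise into a random phase shift and profile fluctuations. Her remainder bound is uniform in the rate $m$ at which the phase is tracked. We prove this theorem by one deterministic induction, which covers every order and every $m\in(0,\infty]$. The point is that $m$ enters the tracking equation only through an averaging operator of norm at most one. We also remove the theorem's hypotheses on the weight.

## 1. Introduction

### Known results

Bressloff and Webber [2] formally separated the effect of noise on a neural field front into a phase shift and profile fluctuations. Krüger and Stannat [3] gave a rigorous decomposition, using Stannat's phase-tracking equation [4] with relaxation rate $m$. Inglis and MacLaurin [5] derived an SDE for an exactly minimizing phase.

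Our subject is the main result of Lang [1, Theorems 3.5, 3.6 and 3.10; numbering as in the arXiv version]. It is an expansion to any order $k$ in the noise strength, uniform in $m$, together with its limit $m=\infty$ for $k\le2$.

The proof in [1] derives an evolution equation for each remainder and estimates its forcing terms, three at first order and seven at second order. Uniformity in $m$ needs integrations by parts and a separate Itô computation. The case $m=\infty$ needs a further limiting argument. Orders $k\ge3$ are described as analogous but unwieldy and are not written out. Two hypotheses on the weight are assumed, and [1, §4] verifies them for the exponential kernel.

Lang's method was used at first order for reaction–diffusion fronts [6] and FitzHugh–Nagumo pulses [7]. The closest simplification we know is due to Gnann, Westdorp and van Winden [8]. For a stochastic Schrödinger equation they first expand the solution to second order, and only then choose phase coefficients. We adopt this order of operations. Their argument dispenses with the tracking equation, so it gives neither Lang's finite-$m$ coefficients nor uniformity in $m$. Expansions of arbitrary order for reaction–diffusion systems, with a different phase, are in [9].

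### What is new

We write the tracking equation as
$$a=-K_m\big(\langle v,\Psi\rangle+\text{terms at least quadratic in }(v,a)\big),\qquad \|K_m\|\le1,\qquad K_\infty=I.$$
Here $a$ is the phase shift, $v$ is the deviation from the deterministic front, and $\Psi$ is the moving adjoint eigenfunction. Each substitution of an expansion into the right side gains one order, uniformly in $m$. The remainder bound therefore needs no remainder equation, no Itô calculus and no limit in $m$.

We obtain Lang's theorem with the same coefficients, norm, smoothness assumptions and exponents. In addition:

- every order is proved, also for $m=\infty$;
- only one of the two stopping times is needed;
- the exceptional probability is exponentially small;
- the hypotheses on the weight are dropped, so the theorem holds for every admissible kernel. The classical Schur test replaces [1, §4].

Apart from textbook facts, we quote only the existence of the deterministic front.

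## 2. Setting and theorem

Fix $T>0$ and $k\ge1$. Primes denote space derivatives, dots denote time derivatives, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mathbb R)$. As in [1], assume:

- $F:\mathbb R\to[0,1]$ is $C^{k+1}$ with bounded derivatives, and $F'>0$. The function $F(x)-x$ has exactly three zeros $u_-<u_0<u_+$, and $F'(u_\pm)<1<F'(u_0)$.
- $w(x)=\bar w(|x|)>0$ with $\bar w\in C^1$, $\int w=1$, and $|w'|\le Mw$ for some constant $M$.

By Ermentrout and McLeod [10], there are a speed $c$ and an increasing $C^1$ profile $\hat u$ with $\hat u(\pm\infty)=u_\pm$ and
$$\hat u-c\hat u'=w*F(\hat u).\tag{1}$$
Put $f=F'(\hat u)$. The adjoint eigenfunction is the positive $\psi\in H^1$ with
$$\psi+c\psi'=f\cdot(w*\psi),\qquad\langle\hat u',\psi\rangle=1.\tag{2}$$
Its construction is recalled in the appendix. Set
$$\rho=\psi/\hat u',\qquad H=H^1\big(\mathbb R,(1+\rho)\,dx\big),\qquad X=C([0,T];H),\qquad S=C([0,T];\mathbb R).$$
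We give $S$ the supremum norm $|\cdot|_T$, and $X$ Lang's norm
$$\|h\|_T=\sup_{t\le T}\|h(t)\|_{H^1(1+\rho(\cdot-ct))}.$$

Let $\eta\in H$. Let $W$ be an $H$-valued Wiener process; in the notation of [1], $Q^{1/2}:L^2\to H$ is Hilbert–Schmidt. Consider
$$du=(-u+w*F(u))\,dt+\epsilon\,dW,\qquad u(0)=\hat u+\epsilon\eta.$$
For $a\in S$ write
$$U_a(t)=\hat u(\cdot-ct-a(t)),\qquad\Psi_a(t)=\psi(\cdot-ct-a(t)),$$
$$R_a(h)=w*\big[F(U_a+h)-F(U_a)-F'(U_a)h\big].$$
We omit the subscript when $a=0$.

Let $L_th=-h+w*(F'(U(t))h)$, let $P_{t,s}$ be its evolution operator, and put $(\mathcal Ph)(t)=\int_0^tP_{t,s}h(s)\,ds$. The deviation $v=u-U$ and its linearization $z$ solve
$$\begin{aligned}dv&=(Lv+R(v))\,dt+\epsilon\,dW,&v(0)&=\epsilon\eta,\\ dz&=Lz\,dt+dW,&z(0)&=\eta.\end{aligned}\tag{3}$$
Section 3 shows that these objects are well defined. Put $Z=\|z\|_T$.

### Lang's coefficients

For $0<m<\infty$, the tracked phase $a$ and the fluctuation $h$ are defined by
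$$\dot a=-m\langle h,\Psi_a\rangle,\qquad a(0)=0,\qquad h=u-U_a.\tag{4}$$
By (1),
$$dh=\big(-h+w*(F'(U_a)h)+R_a(h)+\dot aU_a'\big)dt+\epsilon\,dW.\tag{5}$$
By (2), $\langle-h+w*(F'(U_a)h),\Psi_a\rangle=c\langle h,\Psi_a'\rangle$. So the product rule applied to (4) gives
$$d\dot a=-m\big(\dot a-\dot a\langle h,\Psi_a'\rangle+\langle R_a(h),\Psi_a\rangle\big)dt-\epsilon m\langle\Psi_a,dW\rangle.\tag{6}$$
The initial values are $h(0)=\epsilon\eta$, $a(0)=0$ and $\dot a(0)=-\epsilon m\langle\eta,\psi\rangle$.

Lang defines her coefficients by inserting $a=\sum\epsilon^ia_i$ and $h=\sum\epsilon^ih_i$ into (5)–(6) and formally matching powers of $\epsilon$. In her notation, $a_i=C^m_{i-1}$ and $h_i=v^m_{i-1}$. Her stopping times, with $\inf\emptyset=T$, are
$$\tau=\inf\{t\le T:\|v(t)\|_{H^1(1+\rho(\cdot-ct))}\ge\epsilon^{1-q}\},\qquad\tau^m=\inf\{t\le T:|a_1^m(t)|\ge\epsilon^{-q}\}.$$

Below, all constants, including those in $O(\cdot)$ and $\lesssim$, are deterministic and independent of $\epsilon$ and $m$ unless we say otherwise.

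**Theorem.** *For $m\in(0,\infty]$ and $1\le i\le k$ there are adapted processes $a_i=a_i^m\in S$ and $h_i=h_i^m\in X$, independent of $\epsilon$, with the following properties. Put $\bar a=\sum_{i=1}^k\epsilon^ia_i$ and define $r_k^m$ by*
$$u(t)=\hat u\big(\cdot-ct-\bar a(t)\big)+\sum_{i=1}^k\epsilon^ih_i(t)+\epsilon^kr_k^m(t).$$

**(a)** *For each fixed $\Lambda$, we have $\|\epsilon^kr_k^m\|_T\lesssim(\epsilon Z)^{k+1}$ whenever $\epsilon Z\le\Lambda$.*

**(b)** *Fix any $\epsilon_0>0$. Let $0<\epsilon\le\epsilon_0$ and $0\le q<1/(k+1)$. On $\{\tau=T\}$, and hence on $\{\tau\wedge\tau^m=T\}$,*
$$\|r_k^m\|_T\le\alpha_k(T)\,\epsilon^{1-(k+1)q}$$
*for a constant $\alpha_k(T)$. Moreover, there are $C,\kappa>0$ such that*
$$\mathbb P(\tau\wedge\tau^m=T)\ge1-C\exp(-\kappa\epsilon^{-2q}).$$

**(c)** *For $m<\infty$, the $a_i^m,h_i^m$ are Lang's coefficients. As $m\to\infty$ they converge pathwise to $a_i^\infty,h_i^\infty$, locally uniformly on $(0,T]$. For $m=\infty$, with $\pi_t\phi=\phi-\langle\phi,\Psi(t)\rangle U'(t)$,*
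$$a_1(t)=-\langle\eta,\psi\rangle-\int_0^t\langle\Psi,dW\rangle,\qquad h_1(t)=P_{t,0}\pi_0\eta+\int_0^tP_{t,s}\pi_s\,dW_s.\tag{7}$$
*If also $k\ge2$, then with $N=w*\big(F''(U)(\tfrac12h_1^2-a_1U'h_1)\big)$,*
$$\begin{aligned}a_2&=-\int_0^t\langle N,\Psi\rangle\,ds+a_1\langle h_1,\Psi'\rangle-\tfrac12a_1^2\langle\hat u',\psi'\rangle,\\ h_2&=\mathcal PN+a_2U'-\tfrac12\int_{[0,t]}P_{t,s}U''(s)\,d(a_1^2)(s).\end{aligned}\tag{8}$$
*The last integral includes an initial jump from $0$ to $a_1(0)^2$.*

Parts (b) and (c) contain Theorems 3.5, 3.6, 3.10 and Lemma 3.9 of [1]. A bounded range of $\epsilon$ is implicit there, since the constants contain $\exp(C\epsilon^{1-q})$. So is the condition $q>0$ for the probability to tend to one.

At the single time $t=0$, Lang gives the $m=\infty$ coefficients their finite-$m$ initial values. That convention makes $r_k^\infty(0)=0$, so the estimates hold for it too.

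## 3. The weighted space

**Lemma 1.**

1. *$\hat u'>0$, $\hat u^{(j)}\in H$ for $1\le j\le k+1$, and $\psi\in H^k(\mathbb R)$.*
2. *$\log\rho$ is Lipschitz.*
3. *$\|w*\phi\|_H\lesssim\|\phi\|_{L^2(1+\rho)}$.*

*Proof.* Since $\hat u$ is bounded, $f$ lies between two positive constants. Let
$$J_\pm\phi(x)=\int_0^\infty e^{-s}\phi(x\pm cs)\,ds.$$
These operators invert $1\mp c\partial_x$. Put $g=J_+w$. Then $g>0$, $\int g=1$ and $|g'|\le Mg$.

Equation (1) reads $\hat u=g*F(\hat u)$. Differentiating repeatedly shows that $\hat u$ has bounded continuous derivatives up to order $k+2$, with
$$\hat u'=g*(f\hat u')>0,\qquad\hat u^{(j+1)}=g'*(F(\hat u))^{(j)}\quad(0\le j\le k+1).\tag{9}$$
Let $1\le j\le k+1$ and suppose that $|\hat u^{(i)}|\lesssim\hat u'$ for $1\le i\le j$. The chain rule gives $|(F(\hat u))^{(j)}|\lesssim f\hat u'$, and (9) then gives $|\hat u^{(j+1)}|\lesssim\hat u'$. So this bound holds up to order $k+2$. Now $\hat u'$ is bounded and integrable, and $\int(\hat u')^2\rho=1$. Hence $\hat u^{(j)}\in H$ for $1\le j\le k+1$.

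Equation (2) reads $\psi=J_-\chi$ with $\chi=f\cdot(w*\psi)$. Convolution with $w$ gains one derivative and $f\in C_b^k$, so $\psi\in H^k$. This proves part 1.

Also $|\chi'|\lesssim\chi$, whence $|\psi'|\lesssim\psi$. Together with $|\hat u''|\lesssim\hat u'$, this proves part 2.

The same two bounds give
$$w*\hat u'\lesssim w*(f\hat u')=\hat u'-c\hat u''\lesssim\hat u',\qquad w*\psi\lesssim\psi+c\psi'\lesssim\psi.$$
By Cauchy–Schwarz, $(w*|\phi|)^2\le(w*\hat u')\cdot\big(w*(\phi^2/\hat u')\big)$. As $w$ is even,
$$\int(w*|\phi|)^2\rho\lesssim\int\psi\cdot\Big(w*\frac{\phi^2}{\hat u'}\Big)=\int(w*\psi)\frac{\phi^2}{\hat u'}\lesssim\int\phi^2\rho.$$
Young's inequality gives the unweighted bound. Since $|(w*\phi)'|\le M\,w*|\phi|$, part 3 follows. ∎

Part 2 also appears in [1, §3.1]. Part 3 is the Schur test. A related normalization of the kernel by $\hat u'$ and $\psi$ is used in the spectral analysis of Lang and Stannat [11].

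By part 2, translations form a locally bounded, strongly continuous group on $H$, and $\|h\|_T$ is equivalent to $\sup_t\|h(t)\|_H$.

By part 3, $L_t$ is bounded on $H$ and norm continuous in $t$, and $R$ is globally Lipschitz on $H$. Hence $\mathcal P$ is bounded on $X$, and Picard iteration solves (3) uniquely in $X$ for every continuous path $W$.

## 4. Proof of the expansion

Fix a noise path and $m\in(0,\infty]$. Put $\delta=\epsilon Z$.

### Step 1. Two fixed-point equations

Subtracting the equations in (3) gives
$$v=\epsilon z+\mathcal PR(v).\tag{10}$$
Since $\|R(v)(t)\|_H\lesssim\|v(t)\|_H$, Gronwall's inequality and the triangle inequality give, respectively,
$$\|v\|_T\lesssim\delta\qquad\text{and}\qquad\delta\lesssim\|v\|_T.\tag{11}$$

For $b\in\mathbb R$ let $\gamma(b)=\langle\hat u(\cdot+b)-\hat u,\psi\rangle$. Then $\gamma(0)=0$ and $\gamma'(0)=1$. By Lemma 1, the derivatives of $\gamma$ of orders $1$ to $k+1$ are bounded and continuous. We have
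$$\langle u-U_a,\Psi_a\rangle=a+\langle v,\Psi\rangle+G(v,a),\qquad G(v,a):=\langle v,\Psi_a-\Psi\rangle+\gamma(a)-a.$$
This expression is globally Lipschitz in $a$, so (4) has a unique solution. Define
$$(K_mp)(t)=\int_0^tme^{-m(t-s)}p(s)\,ds\quad(m<\infty),\qquad K_\infty=I.$$
Every $K_m$ has norm at most $1$ on $S$. For finite $m$, variation of constants shows that (4) is equivalent to
$$a=-K_m\big(\langle v,\Psi\rangle+G(v,a)\big).\tag{12}$$

Choose $r>0$ with $|\gamma'-1|\le\frac14$ on $[-r,r]$. By (11), there is a constant $\delta_0\in(0,1]$ such that $\delta\le\delta_0$ implies
$$\|\psi'\|_2\|v\|_T\le\tfrac14,\qquad\|\psi\|_2\|v\|_T\le\tfrac r2.$$
The right side of (12) is then a $\frac12$-contraction of the ball $|a|_T\le r$ into itself. Its fixed point satisfies
$$|a|_T\le2\|\psi\|_2\|v\|_T\lesssim\delta.\tag{13}$$
For finite $m$, this fixed point is the solution of (4). For $m=\infty$ we take it as the definition of $a$, and again put $h=u-U_a$.

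### Step 2. Taylor's formula

Call a map $\Phi$ between normed spaces *regular* if there are bounded $j$-linear maps $B_j$ such that, on every bounded set,
$$\Phi(y)=\sum_{j=1}^kB_j(y,\dots,y)+O(\|y\|^{k+1}).$$
Call it *flat* if in addition $B_1=0$.

The maps $R:X\to X$ and $G:X\times S\to S$ are flat, and the map $D:S\to X$, $D(a)=U-U_a$, is regular. Indeed, Taylor's formula gives
$$\begin{aligned}
R(v)&=\sum_{j=2}^k\frac1{j!}\,w*(F^{(j)}(U)v^j)+O(\|v\|_T^{k+1}),\\
G(v,a)&=\sum_{j=1}^{k-1}\frac{(-a)^j}{j!}\langle v,\Psi^{(j)}\rangle+\sum_{j=2}^k\frac{a^j}{j!}\langle\hat u^{(j)},\psi\rangle+O\big(\|v\|_T|a|_T^k+|a|_T^{k+1}\big),\\
D(a)&=-\sum_{j=1}^k\frac{(-a)^j}{j!}U^{(j)}+O(|a|_T^{k+1}).
\end{aligned}$$
For the first line, Lemma 1(3) and the embedding $H\subset L^\infty$ give
$$\|w*(\phi\,y_1\cdots y_j)\|_H\lesssim\|\phi\|_\infty\prod_i\|y_i\|_H.$$
This bounds both the multilinear terms and the remainder. For the other two lines, the integral remainders are averages of translates of $\psi^{(k)}\in L^2$ and $\hat u^{(k+1)}\in H$.

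### Step 3. Substitution gains one order

Let $y$ be a function of $\epsilon$, defined for $\delta\le\delta_0$. Say that $y$ has an *$n$-expansion* if
$$y=\sum_{i=1}^n\epsilon^iy_i+O(\delta^{n+1}),\qquad y_i=O(Z^i),$$
with $y_i$ independent of $\epsilon$. Letting $\epsilon\to0$ shows that the coefficients are unique.

**Lemma 2.** *Let $y$ have an $n$-expansion, where $0\le n\le k$. If $\Phi$ is regular, then $\Phi(y)$ has an $n$-expansion. If $\Phi$ is flat and $n<k$, then $\Phi(y)$ has an $(n+1)$-expansion. In both cases the coefficients are those given by formal substitution:*
$$[\Phi(y)]_i=\sum_j\ \sum_{i_1+\dots+i_j=i}B_j(y_{i_1},\dots,y_{i_j}).$$

*Proof.* Put $\bar y=\sum_{i\le n}\epsilon^iy_i$. Both $y$ and $\bar y$ are $O(\delta)$, and $y-\bar y=O(\delta^{n+1})$. Hence
$$B_j(y,\dots,y)=B_j(\bar y,\dots,\bar y)+O(\delta^{n+j}).$$
In the flat case only $j\ge2$ occurs. Now multiply out, and note that each term carrying $\epsilon^i$ is $O(\delta^i)$. ∎

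By (11) and (13), the pair $(v,a)$ has a $0$-expansion. Suppose it has an $n$-expansion with $n<k$. By Lemma 2, $R(v)$ and $G(v,a)$ have $(n+1)$-expansions. Then so does $v$, by (10). Then so does $a$, by (12) and $\|K_m\|\le1$.

By induction, $v$ and $a$ have $k$-expansions. By Lemma 2, so does $h=v+D(a)$. Call the respective coefficients $z_i$, $a_i$ and $h_i$. They are given by
$$\begin{gathered}z_1=z,\qquad z_i=\mathcal P[R(v)]_i\quad(i\ge2),\\ a_i=-K_m\big(\langle z_i,\Psi\rangle+[G(v,a)]_i\big),\qquad h_i=z_i+[D(a)]_i.\end{gathered}\tag{14}$$
Here $[R(v)]_i$ and $[G(v,a)]_i$ involve only coefficients of index less than $i$. The recursion uses no future times, so the coefficients are adapted.

### Step 4. Conclusion

*Proof of (a).* The polynomial $\bar a$ has a $k$-expansion with the same coefficients as $a$. So for $\delta\le\delta_0$, Lemma 2 gives
$$u-U_{\bar a}=v+D(\bar a)=\sum_{i=1}^k\epsilon^ih_i+O(\delta^{k+1}).$$
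For $\delta_0<\delta\le\Lambda$, each of $v$, $\bar a$, $D(\bar a)$ and $\epsilon^ih_i$ is $O(1)$. The same bound then holds because $1\le(\delta/\delta_0)^{k+1}$. ∎

*Proof of (b).* On $\{\tau=T\}$, continuity and (11) give
$$\delta\lesssim\|v\|_T\lesssim\epsilon^{1-q}\lesssim1.$$
By (a),
$$\|r_k^m\|_T\lesssim\epsilon^{-k}\epsilon^{(k+1)(1-q)}=\epsilon^{1-(k+1)q}.$$

By (11) and (14), there is a constant $C_1$ with $\|v\|_T\le C_1\epsilon Z$ and $|a_1^m|_T\le C_1Z$. So on the event $\{C_1Z<\epsilon^{-q}\}$ we have $\tau=\tau^m=T$ for all $m$ at once.

Finally, $Z\lesssim\|\eta\|_H+\|W\|_T$ by Gronwall's inequality. Since $W$ is a centered Gaussian element of the separable Banach space $X$, Fernique's theorem [12, Ch. 2] gives $\mathbb E\exp(\lambda\|W\|_T^2)<\infty$ for some $\lambda>0$. Markov's inequality now gives the probability bound. ∎

## 5. Identification of the coefficients

It remains to prove (c). Nothing in this section is used in the estimates above.

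### Finite $m$

Fix $m$ and the noise path. In this subsection constants may depend on both.

We know that $a$ and $h$ have $k$-expansions. So does $\dot a=-m(a+\langle v,\Psi\rangle+G(v,a))$, and integration in time shows that its coefficients are $\dot a_i$. We check that (5) and (6), in integrated form, can be expanded term by term.

The drifts are regular functions of $(a,\dot a,h)$. To see this, expand $R_a(h)$ in $h$ as in Step 2, and write $\langle h,\Psi_a'\rangle=-\langle h',\Psi_a\rangle$. Then expand in $a$:

- The factor $F^{(j)}(U_a)$ multiplies $h^j$. It has a Taylor remainder $O(|a|_T^{k+1-j})$ in $L^\infty$.
- The factors $U_a'$ and $\Psi_a$ multiply quantities of at least first order. They have remainders $O(|a|_T^k)$ in $H$ and $L^2$, respectively.

For the noise term, let $\phi$ be adapted, continuous in $L^2$ and $C^1$ in $H^{-1}$. Since $W$ is $H^1$-valued,
$$\int_0^t\langle\phi,dW\rangle=\langle\phi(t),W_t\rangle-\int_0^t\langle\dot\phi,W\rangle\,ds.$$
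The right side is pathwise a bounded linear function of $\phi\in C^1([0,T];H^{-1})$. In that space $\epsilon\Psi_a$ has a $k$-expansion, because $\partial_t\Psi_a=-(c+\dot a)\Psi_a'$. So the stochastic integral can also be expanded term by term.

By uniqueness of coefficients, the $a_i,h_i$ satisfy the equations obtained by matching powers of $\epsilon$ in (5)–(6) and in the initial values. At order $i$ these equations have the form
$$d\dot a_i=-m\dot a_i\,dt+\cdots,\qquad dh_i=(Lh_i+\dot a_iU')\,dt+\cdots,$$
where the omitted terms involve only $W$ and lower coefficients. They have unique solutions. Hence our coefficients are Lang's.

### The limit $m\to\infty$

The $z_i$ do not depend on $m$. At each time $t$, both $[G(v,a)]_i$ and $[D(a)]_i$ are polynomials in the numbers $a_j(t)$. Their coefficients are continuous in $t$ and independent of $m$.

Suppose that $a_j^m\to a_j^\infty$ locally uniformly on $(0,T]$ for $j<i$. Then the functions $p_m=\langle z_i,\Psi\rangle+[G(v,a)]_i$ converge in the same sense to $p_\infty\in S$, and they are uniformly bounded. For $0<\sigma<t_0\le t\le T$,
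$$|K_mp_m(t)-p_\infty(t)|\le\sup_{t-\sigma\le s\le t}|p_m(s)-p_\infty(t)|+2e^{-m\sigma}\sup_{m'\le\infty}|p_{m'}|_T.$$
Let $m\to\infty$ and then $\sigma\to0$. By (14), $a_i^m\to a_i^\infty$ uniformly on $[t_0,T]$, and hence also $h_i^m\to h_i^\infty$. Induction on $i$ proves the convergence in (c).

### Closed forms for $m=\infty$

Equations (1) and (2) give $\partial_tU'=LU'$ and $\partial_t\Psi=-L^*\Psi$, where $L^*$ is the $L^2$-adjoint. Therefore
$$P_{t,s}U'(s)=U'(t),\qquad\langle P_{t,s}\phi,\Psi(t)\rangle=\langle\phi,\Psi(s)\rangle,\qquad\pi_tP_{t,s}=P_{t,s}\pi_s.$$
By (14), $a_1=-\langle z,\Psi\rangle$ and $h_1=z+a_1U'=\pi_tz$. Inserting $z(t)=P_{t,0}\eta+\int_0^tP_{t,s}\,dW_s$ gives (7).

Let $k\ge2$ and put $Y=w*(F''(U)(U')^2)$. Then $\partial_tU''=LU''+Y$, so
$$\partial_s\big(P_{t,s}U''(s)\big)=P_{t,s}Y(s),\qquad\langle Y,\Psi\rangle=\tfrac d{dt}\langle U'',\Psi\rangle=0.$$
Insert $z=h_1-a_1U'$ into (14), and use $\langle\hat u'',\psi\rangle=-\langle\hat u',\psi'\rangle$. This gives
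$$z_2=\mathcal P\big(N+\tfrac12a_1^2Y\big),\qquad[G(v,a)]_2=-a_1\langle h_1,\Psi'\rangle+\tfrac12a_1^2\langle\hat u',\psi'\rangle.$$
Thus $\langle z_2,\Psi\rangle=\int_0^t\langle N,\Psi\rangle\,ds$, and the formula for $a_2$ follows. Finally,
$$h_2=z_2+a_2U'-\tfrac12a_1^2U''=\mathcal PN+a_2U'-\tfrac12\big(a_1^2U''-\mathcal P(a_1^2Y)\big).$$
By integration by parts, the last bracket equals $\int_{[0,t]}P_{t,s}U''(s)\,d(a_1^2)(s)$. This proves (8) and completes the proof of the theorem. ∎

**Remark.** Step 3 also shows that $\bar a$ approximates the tracked phase itself: $|a-\bar a|_T\lesssim(\epsilon Z)^{k+1}$ when $\epsilon Z\le\delta_0$, uniformly in $m$. For $m=\infty$, equation (12) is exactly the orthogonality condition $\langle h,\Psi_a\rangle=0$. Its first two coefficients are $\langle h_1,\Psi\rangle=0$ and $\langle h_2,\Psi\rangle=a_1\langle h_1,\Psi'\rangle$. These are the identities behind the phase optimality statement [1, Proposition 3.11].

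## Appendix. The adjoint eigenfunction

The function $\psi$ is needed to state the theorem. For completeness we construct it by the Fredholm and positivity argument of [10] and [1]. We use only (9) and $\hat u'\in L^2$, whose proofs do not involve $\psi$.

Let $A\phi=g*(f\phi)$ on $L^2$. Split $f$ into its parts inside and outside a large interval. Since $g\in L^2$ and $f(\pm\infty)<1$, this writes $A$ as a Hilbert–Schmidt operator plus an operator of norm less than one. So $I-A$ is Fredholm of index zero.

As $A\hat u'=\hat u'$, there is a real $\chi\ne0$ with
$$\chi=A^*\chi=f\cdot(w*J_-\chi)\in H^1.$$
For any such $\chi$ we have $A^*|\chi|\ge|\chi|$ and $\langle A^*|\chi|-|\chi|,\hat u'\rangle=0$. Hence $|\chi|=A^*|\chi|>0$ everywhere. No nonzero solution vanishes at a point, so the solution space is one-dimensional. The function $\psi=J_-|\chi|$, suitably normalized, is therefore the unique solution of (2) in $H^1$, and it is positive.
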